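# Unequal Error Protection without Feedback: The Exponent of a Special Bit below Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borade, Nakiboğlu and Zheng proved that a capacity-achieving block code cannot give even one bit a positive error exponent. We study the best exponent $E_b(R)$ of such a bit at rates below capacity. It is of exact order $C-R$ whenever some output is reachable from every input, and this hypothesis cannot be dropped. For the binary symmetric channel (BSC) with crossover probability $p$, we determine $E_b(R)$ on an interval $[0,R^*]$ with $R^*\ge(1-p+p^2)C$, and prove that the formula fails throughout $(R^*,C)$. The same method gives the exact false-alarm exponent of the BSC at capacity and shows that neither earlier false-alarm bound is tight in general.

## I. Introduction

Suppose that one bit of a message needs exponentially small error probability, while the rest only needs to be decoded reliably. Theorem 1 of [1] says that this is impossible at capacity, for fixed-length codes without feedback on channels with positive transition probabilities. It does not say how much rate must be given up for a prescribed exponent. That trade-off is the subject of this paper.

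Section II fixes notation. Section III states the results for a special bit, and Section IV those for the false alarms of a special message. Section V lists what remains open. Proofs are in Sections VI and VII, with two calculations deferred to the Appendix.

### A. Previous Work and Contribution

The converse of [1] uses the blowing-up lemma and gives $E_b(R)\to0$ as $R\to C$, with no rate of convergence. Bit-wise protection was later solved at all rates for variable-length codes with feedback [4], and the missed-detection problem was solved for the Gaussian channel [5]. For false alarms without feedback, [1] left a gap between two bounds. Wang, Chandar, Chung and Wornell [6] extended those bounds to lower rates. We know of no earlier exact value of $E_b(R)$ for a noisy BSC with $0<R<C$, or of its false-alarm exponent at capacity.

The two-cluster code of Section III-C is not claimed as new. To our recollection it appears in Borade's thesis [2], with a Hamming-distance counterpart in [3]. The contributions here are the matching converse, the exact rate at which that code stops being optimal, the order of $E_b$ near capacity, and the false-alarm results.

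Our converses combine known ideas: a change of channel, Marton's sequential couplings [10], [11], the less-noisy order of Körner and Marton [8], and the telescoping identity of Csiszár and Körner [9]. Auxiliary receivers are used in a related way in [12]. Here the auxiliary channel is chosen afresh at each time, from the posterior distribution of the next input. The improved codes use Cover's superposition [13]. Polyanskiy and Verdú [7] bound the divergence of a good code's output from the optimal product distribution; we need the divergence in the opposite direction.

## II. Channel Model and Notation

### A. Channels and Block Codes

Let $W$ be a discrete memoryless channel with rows $W_x$, capacity $C>0$ and capacity-achieving output distribution $P_Y^*$. We call $W$ *positive* if all its entries are. An input distribution $P$ gives the output distribution $PW$ and mutual information $I(P,W)$. Logarithms are natural, and $D(V\|W|P)=\sum_xP(x)D(V_x\|W_x)$. The optimality conditions for capacity give
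$$I(P,W)+D(PW\|P_Y^*)\le C, \tag{1}$$
and likewise for $W^n$.

The message $M=(M_1,M_2)$ is uniform on $\{0,1\}\times\mathcal M_2$. Put $P_e=\Pr[\hat M\ne M]$ and $P_b=\Pr[\hat M_1\ne M_1]$. A sequence of codes, indexed by the length $n$, is *reliable* if $P_e\to0$. Its rate is $\liminf\frac1n\ln|\mathcal M_2|$.

**Definition 1.** $E_b(R)$ is the supremum of $\liminf-\frac1n\ln P_b$ over reliable sequences of rate at least $R$.

Let $\mu_j$ be the distribution of the codeword given $M_1=j$. Put $\nu_j=\mu_jW^n$ and $I_j=I(\mu_j,W^n)$. Fano's inequality gives
$$\tfrac12(I_0+I_1)\ge(1-P_e)\ln|\mathcal M_2|-\ln2,\qquad I_j\ge(1-2P_e)\ln|\mathcal M_2|-\ln2. \tag{2}$$
For any distribution $\zeta$ on $\mathcal Y^n$, the Cauchy–Schwarz and Jensen inequalities give
$$P_b\ge\tfrac12\sum\min(\nu_0,\nu_1)\ge\tfrac14\Big(\sum\sqrt{\nu_0\nu_1}\Big)^2\ge\tfrac14e^{-D(\zeta\|\nu_0)-D(\zeta\|\nu_1)}. \tag{3}$$

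We write $d(m\|m')$ for the divergence between distributions on $\{\pm1\}$ with means $m$ and $m'$. Its second derivative in $m$ is $1/(1-m^2)$. Also,
$$g(m)=d(m\|0)=\sum_{k\ge1}\frac{m^{2k}}{2k(2k-1)}.$$

### B. Comparing Channels at a Fixed Input Distribution

**Definition 2.** Write $W\succeq_PV$ if $I(U;Z)\le I(U;Y)$ for every Markov chain $U-X-(Y,Z)$ in which $X\sim P$, $Y$ is the output of $W$, and $Z$ is the output of $V$.

An equivalent condition is
$$D(P'V\|PV)\le D(P'W\|PW)\qquad\text{for all }P'\ll P. \tag{4}$$
For sufficiency, average (4) over the posteriors of $X$ given $U$. For necessity, let $U$ produce the posterior $P'$ with probability $\epsilon\to0$. The relation holds whenever $V$ is degraded with respect to $W$. For positive $W$, define
$$\Phi(P,Q)=\min\{D(V\|W|P):\ PV=Q,\ W\succeq_PV\}.$$
The constant channel with rows $Q$ is always admissible.

## III. A Special Bit below Capacity

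### A. Rates Close to Capacity

Let $E_2>0$ be the largest Chernoff information between two rows of $W$.

**Theorem 1.** Suppose $w=\max_y\min_xW(y|x)>0$. Then every code satisfies
$$P_b\ge\tfrac14\exp\Big(-\frac8w\big[nC-(1-P_e)\ln|\mathcal M_2|+\ln2\big]\Big).$$
Consequently, for $0\le R\le C$,
$$\frac{E_2}{C}(C-R)\le E_b(R)\le\frac8w(C-R).$$

The case $R=C$ contains Theorem 1 of [1]. The hypothesis also covers erasure channels and Z-channels. Without it, the behavior can be different.

**Theorem 2.** If two rows of $W$ have disjoint supports, then $E_b(C)=\infty$. Otherwise $E_b(C-\delta)=O(\sqrt\delta\ln\frac1\delta)$ as $\delta\to0$, so $E_b(C)=0$. There is a channel of the second kind for which $E_b(C-\delta)\ge c\sqrt\delta$ for some $c>0$ and all small $\delta$.

### B. An Upper Bound at All Rates

**Theorem 3.** Let $W$ and the output distribution $Q$ be positive. For every $K\ge0$,
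$$E_b(R)\le\sup_P\big[\Phi(P,Q)+K(I(P,W)-R)\big].$$

**Intuitive interpretation:** To confuse the decoder, the noise steers both halves of the codebook toward the same output distribution. Steering is cheap as long as the next input looks nearly capacity-achieving, given the outputs so far. The constraint $W\succeq_PV$ prevents the steering from revealing the codeword too early.

### C. The Binary Symmetric Channel

Use the alphabet $\{\pm1\}$, with $0<p<\frac12$. Put $\rho=1-2p$ and $J=\operatorname{artanh}\rho$, so that $C=g(\rho)$. Parametrize the rates by $\lambda\in[0,J]$:
$$s=\frac{\sinh2\lambda}{\sinh2J},\qquad R(s)=C-g(\rho s).$$
Define
$$F(s)=\ln\cosh J-\frac{1+s}2\ln\cosh(J-\lambda)-\frac{1-s}2\ln\cosh(J+\lambda).$$
The equation
$$g(\tanh(J+\lambda))=d(-\rho\|\rho s) \tag{5}$$
has exactly one root $\lambda_0$ in $(0,J]$, by Lemma 5. Let $s_0$ be the corresponding value of $s$, and put $R^*=R(s_0)$.

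**Theorem 4.** For the BSC, $(1-p+p^2)C\le R^*<C$, and
$$E_b(R(s))=F(s)\qquad\text{if }0\le R(s)\le R^*,$$
$$F(s)<E_b(R(s))\le\frac{2(C-R(s))}{1-\rho^2}\qquad\text{if }R^*<R(s)<C.$$

Numerically, $R^*\approx0.97C$ for $p=0.1$ and $R^*\approx0.999C$ for $p=0.01$. As $s\to0$, the two bounds in the second line differ by a factor tending to two.

**Optimal strategy:** For $M_1=0$, use a fixed-composition code whose codewords have mean $s$. For $M_1=1$, use its negative. Decode the special bit by majority vote. Above $R^*$, a superposition code does strictly better.

## IV. Avoiding False Alarms

Now let message 1 be special. As in [1], $E_{\rm fa}$ is the best exponent of $\Pr[\hat M=1\mid M\ne1]$ over reliable sequences of rate $C$ with $\Pr[\hat M\ne1\mid M=1]\to0$.

Assume that $W$ is positive and that its capacity-achieving input distribution $P^*$ is unique and has full support. This holds for every positive binary-input channel with $C>0$. Let $V^x$ be the unique minimizer of $D(V\|W|P^*)$ subject to $P^*V=W_x$. Theorem 10 of [1] states that $E^{\rm l}_{\rm fa}\le E_{\rm fa}\le E^{\rm u}_{\rm fa}$, where
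$$E^{\rm l}_{\rm fa}=\max_xD(V^x\|W|P^*),\qquad E^{\rm u}_{\rm fa}=\max_x\sum_{x'}P^*(x')D(W_x\|W_{x'}).$$

**Theorem 5.**

(a) $E_{\rm fa}\le\max_x\Phi(P^*,W_x)<E^{\rm u}_{\rm fa}$.

(b) If $W\succeq_{P^*}V^x$ for all $x$, then $E_{\rm fa}=E^{\rm l}_{\rm fa}$. If this relation fails for a letter attaining $E^{\rm l}_{\rm fa}$, then $E_{\rm fa}>E^{\rm l}_{\rm fa}$.

(c) For every BSC,
$$E_{\rm fa}=\tfrac12d(\rho+\beta\|\rho)+\tfrac12d(\rho-\beta\|-\rho),\qquad \beta=\frac{1+\rho^2-\sqrt{1-2\rho^2+5\rho^4}}{2\rho}.$$

The second case of (b) does occur. Take the rows $(\frac14-\epsilon,\frac34,\epsilon)$ and $(\epsilon,\frac34,\frac14-\epsilon)$. By symmetry, both letters attain $E^{\rm l}_{\rm fa}$. Let $x$ be the first letter. As $\epsilon\to0$, the minimum divergence stays bounded, which forces the rows of $V^x$ to tend to $(\frac12,\frac12,0)$ and $(0,1,0)$. Thus $I(P^*,V^x)\to0.215\ldots$, whereas $C\to0.173\ldots$. Definition 2 fails with $U=X$.

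## V. Future Directions

We have not determined $E_b(R)$ for the BSC on $(R^*,C)$. Theorem 4 rules out the natural formula there, but does not replace it. For general channels, the exact $E_b(R)$ remains open, as does $E_{\rm fa}$ outside the first case of Theorem 5(b). In a superposition code, the dominant noise can depend on the cloud center. A tight converse may have to allow the same dependence.

## VI. A Special Bit: Proofs

### A. Three Lemmas

**Lemma 1.** Let $X^n\sim\mu$, and generate $Z^n$ sequentially as follows. Let $\pi_i$ be the conditional distribution of $X_i$ given $Z^{i-1}$. Choose a channel $V_i$, as a function of $Z^{i-1}$, with $W\succeq_{\pi_i}V_i$. Draw $Z_i$ from $V_i(\cdot|X_i)$. Then
$$D(P_{Z^n}\|\mu W^n)\le\sum_i\mathbb E\,D(V_i\|W|\pi_i),\qquad I(\mu,W^n)\le\sum_i\mathbb E\,I(\pi_i,W).$$

**Proof.** The first sum equals $D(P_{X^nZ^n}\|\mu\times W^n)$, so the first inequality is data processing.

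For the second, let $Y^n$ be the output of $W^n$, conditionally independent of $Z^n$ given $X^n$. Put $U_i=Y_{i+1}^n$. Then
$$\begin{aligned}I(X^n;Y^n)-I(X^n;Z^n)&=\sum_i\big[I(X^n;Z^{i-1},Y_i^n)-I(X^n;Z^i,Y_{i+1}^n)\big]\\&=\sum_i\big[I(X_i;Y_i|Z^{i-1},U_i)-I(X_i;Z_i|Z^{i-1},U_i)\big].\end{aligned}$$
Given $Z^{i-1}=z$, the chain $U_i-X_i-(Y_i,Z_i)$ is Markov, with channels $W$ and $V_i$. The $i$th term, conditioned on $z$, is therefore
$$I(\pi_i,W)-I(\pi_i,V_i)-\big[I(U_i;Y_i|z)-I(U_i;Z_i|z)\big].$$
The bracket is nonnegative by Definition 2. Finally, $I(X^n;Z^n)=\sum_i\mathbb E\,I(\pi_i,V_i)$. ∎

**Lemma 2.** Let $W$ be positive, and let $Q_1,\dots,Q_n$ belong to a fixed finite set of positive distributions. Suppose $\mathcal D\subset\mathcal Y^n$ has probability at least $\frac12$ under $\zeta=\prod_iQ_i$. For every $\mu$, there are random input distributions $\pi_i$ such that
$$-\ln\mu W^n(\mathcal D)\le\sum_i\mathbb E\,\Phi(\pi_i,Q_i)+O(\sqrt n),\qquad I(\mu,W^n)\le\sum_i\mathbb E\,I(\pi_i,W).$$
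The $O(\sqrt n)$ term is uniform in $\mu$ and $\mathcal D$.

**Proof.** Apply Lemma 1 with $V_i$ attaining $\Phi(\pi_i,Q_i)$. Then $Z^n\sim\zeta$. By positivity, $L=\ln(\zeta/\mu W^n)$ changes by a bounded amount when one coordinate changes. Its variance under $\zeta$ is thus $O(n)$, by the Efron–Stein inequality. Chebyshev's inequality gives $L\le D(\zeta\|\mu W^n)+O(\sqrt n)$ on a subset of $\mathcal D$ of $\zeta$-probability at least $\frac14$. Sum $\zeta e^{-L}$ over that subset. ∎

Let $\mathcal T_\eta$ be the set of output sequences whose type is within $\ell_1$ distance $\eta$ of a given $Q$.

**Lemma 3.** Let $W$, $P$ and $Q$ be positive. Let $V$ minimize $D(V\|W|P)$ subject to $PV=Q$, with minimum $E$. Suppose $W\not\succeq_PV$. Then there are constants $\gamma,\eta>0$, sets $\mathcal S_n\subset\mathcal Y^n$, and a reliable sequence of codes of rate $I(P,W)$ and fixed composition $P+o(1)$, such that for large $n$ and every codeword $x^n$,
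$$|\mathcal S_n|\le e^{n(H(Q)-\gamma)},\qquad W^n(\mathcal T_\eta\setminus\mathcal S_n|x^n)\le e^{-n(E+\gamma)}.$$

**Proof.** Choose a finite $U$ and a number $R_U$ with $I(U;Y)<R_U<I(U;Z)$. Fix $R<I(P,W)$. Draw $\lceil e^{nR_U}\rceil$ cloud centers from a type class approximating $P_U$, and distribute $\lceil e^{nR}\rceil$ messages evenly among them. Draw each codeword uniformly, subject to having a fixed joint type $P_{UX}+o(1)$ with its center.

Joint typicality decoding is reliable because $R<I(X;Y)$ and $R-R_U<I(X;Y|U)$. Select reliable codes, and let $R$ increase slowly to $I(P,W)$ with $n$.

Let $\mathcal S_n$ consist of the outputs whose joint type with some center is within $\xi$ of $P_{UZ}$. Since $R_U+H(Z|U)<H(Q)$, the size bound holds for a small fixed $\xi$ and small $\gamma$.

Consider conditional types $V'(y|u,x)$. Among those with output marginal $Q$, strict convexity shows that $D(V'\|W|P_{UX})$ is minimized only by $V'=V$. An output outside $\mathcal S_n$ has a joint type with the transmitted center at distance more than $\xi$ from $P_{UZ}$. By compactness, for small $\eta$ and $\gamma$, every type arising from $\mathcal T_\eta\setminus\mathcal S_n$ has divergence at least $E+2\gamma$. There are only polynomially many types. ∎

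### B. Proof of Theorem 1

*1) Achievability.* Send $M_1$ by repetition during a fraction $1-R/C$ of the block. Use a capacity-achieving code for $M_2$ in the remainder.

*2) Converse.* Choose $y^*$ with $W(y^*|x)\ge w$ for all $x$. Given input distributions $\pi^0,\pi^1$, put $q_j=\pi^jW$ and $e_j=(1-q_{1-j}/q_j)^+$, with $e_j=0$ where $q_j=0$. Let $V^j$ apply $W$ and then replace the output $y$ by $y^*$ with probability $e_j(y)$.

Both channels are degraded with respect to $W$. Moreover, $\pi^0V^0=\pi^1V^1$, since both equal $\min(q_0,q_1)$ away from $y^*$. Bounding divergence by $\chi^2$-divergence and using Cauchy–Schwarz,
$$D(V^j_x\|W_x)\le\sum_{y\ne y^*}W_x(y)e_j(y)^2+\frac{\big(\sum_{y\ne y^*}W_x(y)e_j(y)\big)^2}{W_x(y^*)}\le\frac1w\sum_yW_x(y)e_j(y)^2.$$
It follows that
$$\sum_jD(V^j\|W|\pi^j)\le\frac1w\sum_y\frac{(q_0-q_1)^2}{\max(q_0,q_1)}.$$
On the other hand, with $\bar q=(q_0+q_1)/2$,
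$$\sum_jD(q_j\|P_Y^*)\ge\sum_jD(q_j\|\bar q)=\sum_y(q_0+q_1)\,g\Big(\frac{q_0-q_1}{q_0+q_1}\Big)\ge\frac14\sum_y\frac{(q_0-q_1)^2}{\max(q_0,q_1)}.$$
Together with (1), these give
$$\sum_jD(V^j\|W|\pi^j)\le\frac4w\sum_j\big[C-I(\pi^j,W)\big]. \tag{6}$$

Run the process of Lemma 1 for both $\mu_0$ and $\mu_1$. At each history $z^{i-1}$, use the channels just constructed from the two posteriors. By induction, $Z^n$ has the same distribution $\zeta$ in both processes. Lemma 1 and (6) yield
$$D(\zeta\|\nu_0)+D(\zeta\|\nu_1)\le\frac4w(2nC-I_0-I_1).$$
Now apply (2) and (3). ∎

### C. Proof of Theorem 2

If two rows have disjoint supports, one channel use conveys $M_1$ without error. Assume from now on that every two inputs have a common output.

*1) Converse.* For a reliable sequence of rate at least $C-\delta$, (1) and (2) give $D(\nu_j\|P_Y^{*n})\le n(\delta+o(1))$. Marton's inequality [10] says that any $\nu$ can be coupled to a product distribution $\zeta$ with expected Hamming distance at most $\sqrt{nD(\nu\|\zeta)/2}$. We can therefore couple $Y^0\sim\nu_0$ and $Y^1\sim\nu_1$ with expected distance $n\epsilon$, where $\epsilon\le\sqrt{2\delta}+o(1)$.

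Draw the codeword $X^j$ from its posterior given $Y^j$. Where $Y_i^0=Y_i^1$, let $Z_i$ be this letter. Elsewhere, let $Z_i$ be a common output of $X_i^0$ and $X_i^1$. Let $w_+$ be the smallest positive entry of $W$, and let $h$ be the binary entropy function. For small $\delta$,
$$\begin{aligned}D(P_Z\|\nu_j)&\le\mathbb E[-\ln W^n(Z|X^j)]-H(Z|X^j)\\&\le H(Y^j|X^j)-H(Z|X^j)+n\epsilon\ln(1/w_+)\\&\le n\big[h(\epsilon)+\epsilon\ln(|\mathcal Y|/w_+)\big].\end{aligned}$$
The last step applies Fano's inequality letter by letter to $H(Y^j|Z)$. Now use (3).

*2) The example.* Let $\mathcal Y=S\cup S'$ with $|S|=|S'|=3$. The inputs of class 0 are the four-element sets $A\subset\mathcal Y$ with $|A\cap S|\in\{1,2\}$. The row of $A$ is proportional to $\kappa$ on $A\cap S$, to $1$ on $A\cap S'$, and to $0$ elsewhere. Class 1 is defined with $S$ and $S'$ exchanged. Any two supports intersect.

The two kinds of rows have entropies
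$$\ln(\kappa+3)-\frac{\kappa\ln\kappa}{\kappa+3}\qquad\text{and}\qquad\ln(2\kappa+2)-\frac{\kappa\ln\kappa}{\kappa+1}.$$
Their difference is positive at $\kappa=2$ and negative at $\kappa=3$. Choose $\kappa\in(2,3)$ at which they have a common value $H_0$.

Rows of class 0 give $S$ probability $\kappa/(\kappa+3)<\frac12$ or $\kappa/(\kappa+1)>\frac12$. For small $s\ge0$, a mixture of them therefore has an output distribution that is uniform within $S$ and within $S'$, and gives $S$ probability $\frac12-s$. Hence $C=\ln6-H_0$, and the mixture has mutual information $C-g(2s)$.

For $M_1=0$, use a reliable fixed-composition code of this type and rate. For $M_1=1$, use its mirror image in class 1, with coordinates randomly permuted. Let $N_0$ be the set of outputs reachable from code 0 that have at least half their letters in $S$. Define $N_1$ symmetrically. Maximum-likelihood decoding of the bit gives $P_b\le\nu_1(N_0)+\nu_0(N_1)$.

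A sequence in $N_0$ that is reachable from a given codeword has conditional probability at least $e^{-nH_0+ns\ln\kappa-o(n)}$. Thus $|N_0|\le6^ne^{-ns\ln\kappa+o(n)}$. Averaging over the permutation,
$$\mathbb E\,\nu_1(N_0)=\sum_T\nu_1(T)\frac{|N_0\cap T|}{|T|},$$
where $T$ ranges over type classes.

If the type has divergence at most $s/4$ from uniform, the fraction is at most $e^{-ns(\ln2-1/4)+o(n)}$. Otherwise its $\ell_1$ distance from uniform is at least $\sqrt{s/24}$. The output distribution of code 1 is within $2s+o(1)$ of uniform, so Pinsker's inequality gives $\nu_1(T)\le e^{-ns/100+o(n)}$ for small $s$.

The term $\nu_0(N_1)$ is symmetric. Hence $E_b(C-g(2s))\ge s/100$, and $g(2s)\sim2s^2$. ∎

### D. Proof of Theorem 3

For some $j$, the set $\mathcal D=\{\hat M_1\ne j\}$ has $Q^n$-probability at least $\frac12$. Also $P_b\ge\frac12\nu_j(\mathcal D)$. Lemma 2 gives
$$-\ln P_b+KI_j\le n\sup_P[\Phi(P,Q)+KI(P,W)]+O(\sqrt n).$$
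Apply (2). ∎

### E. Proof of Theorem 4

Let $P_s$ be the input distribution with mean $s$, so that $I(P_s,W)=R(s)$. Write $\Phi(s)$ for $\Phi(P_s,Q)$ with $Q$ uniform. By symmetry, only $s\ge0$ matters. Put
$$\sigma=\sqrt{1-\rho^2},\quad u=\tanh\lambda,\quad a=\tanh(J+\lambda),\quad b=\tanh(J-\lambda).$$
Then
$$s=\frac{\sigma^2u}{\rho(1-u^2)},\qquad a=\frac{\rho+u}{1+\rho u},\qquad(1+s)b=(1-s)a.$$

The channel $V_\lambda(y|x)\propto W(y|x)e^{-\lambda y}$ has conditional means $b$ and $-a$, so $P_sV_\lambda$ is uniform. For every $V$ with $P_sV$ uniform,
$$D(V\|W|P_s)=F(s)+D(V\|V_\lambda|P_s). \tag{7}$$

*1) Achievability.* If a codeword has mean $s+o(1)$, the Chernoff bound for the average output $\bar Y$ gives
$$\Pr[\bar Y\le\tau]\le e^{-n(F(s)-\lambda\tau)+o(n)}. \tag{8}$$
Taking $\tau=0$ shows that the two-cluster code achieves $F(s)$ at rate $R(s)$.

*2) Converse.* Put $G(s)=d(-\rho\|\rho s)$. Then $G(0)=g(\rho)$ and $G'(s)=\rho^2(1+s)/(1-\rho^2s^2)$.

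**Lemma 4.** Let $0\le s<1$ and $0<\beta\le\rho$. Suppose $V$ has conditional mean $\beta(x-s)$. Then $W\succeq_{P_s}V$ if and only if $g(\beta(1+s))\le G(s)$.

**Proof.** Condition (4) asks that
$$\Delta(z)=d(\rho(s+z)\|\rho s)-g(\beta z)\ge0\qquad\text{on }[-1-s,1-s].$$
We have $\Delta(0)=\Delta'(0)=0$, and $\Delta''$ has the sign of $\beta^{-2}-\rho^{-2}+s^2+2sz$. Thus $\Delta$ is convex and nonnegative on an interval containing $[0,1-s]$, and concave to its left. Only the endpoint $z=-1-s$ needs to be checked. ∎

The channel $V_\lambda$ has this form, with $\beta=(a+b)/2\le\rho$ and $\beta(1+s)=a$. Lemma 5 in the Appendix shows that $W\succeq_{P_s}V_\lambda$ holds for $s\ge s_0$ and fails for $0<s<s_0$. Hence $\Phi(s)=F(s)$ for $s\ge s_0$. It also gives $s_0\le\sigma/2$, so
$$C-R^*=g(\rho s_0)\le s_0^2C\le p(1-p)C.$$

Write $\delta(s)=g(\rho s)$. Differentiation gives $F'(s)=\operatorname{artanh}(\rho u)$, and therefore
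$$\frac{F'(s)}s=\frac{\rho^2}{\sigma^2}f(u),\qquad f(u)=1-\sum_{k\ge1}\Big(\frac{\rho^{2k-2}}{2k-1}-\frac{\rho^{2k}}{2k+1}\Big)u^{2k}. \tag{9}$$
Thus $F'(s)/s$ decreases, while $\delta'(s)/s$ increases. The ratio $K(s)=F'(s)/\delta'(s)$ is decreasing.

Fix $s_1\ge s_0$ and put $K=K(s_1)$. The function $F-K\delta$ is maximized at $s_1$. Since $K\le K(s_0)$, Lemma 6 in the Appendix gives
$$\Phi(s)-K\delta(s)\le F(s_0)-K\delta(s_0)\qquad\text{for }s\le s_0.$$
Hence $\Phi-K\delta\le F(s_1)-K\delta(s_1)$ everywhere. Theorem 3 yields $E_b(R(s_1))\le F(s_1)$.

For the linear bound, take $\beta=\rho/(1+s)$, which is admissible by Lemma 4. It gives
$$\Phi(s)\le\frac{1+s}2\,d\Big(\rho\frac{1-s}{1+s}\Big\|\rho\Big)\le\frac{\rho^2s^2}{\sigma^2}\le\frac{2\delta(s)}{\sigma^2}.$$
Apply Theorem 3 with $K=2/\sigma^2$.

*3) Strict improvement above $R^*$.* Let $0<s<s_0$. By (7), Lemma 3 applies with $P=P_s$, uniform $Q$ and $E=F(s)$. Decrease $\eta$ until $g(\eta)+\lambda\eta<\gamma$.

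Use the resulting code for $M_1=0$. For $M_1=1$, use its negative with coordinates randomly permuted. Decide $\hat M_1=0$ if $\bar Y>\eta$ or $Y^n\in\mathcal T_\eta\cap\mathcal S_n$, and decide $\hat M_1=1$ otherwise. Then decode $M_2$ within the selected code.

Given $M_1=0$, (8) and Lemma 3 give a bit error exponent of at least $F(s)+\min(\lambda\eta,\gamma)$.

Given $M_1=1$, the event $\bar Y>\eta$ has exponent at least $F(s)+\lambda\eta$, and $\mathcal T_\eta$ has exponent at least $F(s)-\lambda\eta$. Averaged over the permutation, the output is uniform within its type class. A class in $\mathcal T_\eta$ has at most a fraction $e^{-n(\gamma-g(\eta))+o(n)}$ of its members in $\mathcal S_n$. Some permutation therefore makes every error exponent strictly larger than $F(s)$. ∎

## VII. Avoiding False Alarms: Proofs

### A. Proof of Theorem 5(a)

The map $P\mapsto PW$ is injective. Otherwise a small perturbation of $P^*$ would have the same output distribution and would also achieve capacity. Pinsker's inequality then gives, for some $c>0$,
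$$D(P'W\|P^*W)\ge c\|P'-P^*\|^2. \tag{10}$$

We first show that $\Phi(\cdot,Q)$ is upper semicontinuous at $P^*$ for positive $Q$. Let $V$ attain $\Phi(P^*,Q)$, and put $V'=(1-\eta)V+\eta Q$. Consider
$$\Delta(P',P)=D(P'W\|PW)-D(P'V'\|PV').$$
This is the first-order Taylor remainder at $P$ of the smooth function $P'\mapsto H(P'V')-H(P'W)$. Convexity, (4) and (10) give $\Delta(P',P^*)\ge\eta c\|P'-P^*\|^2$.

The Hessian is therefore positive definite on a convex neighborhood $N$ of $P^*$, so $\Delta\ge0$ on $N\times N$. For $P'\notin N$, continuity gives $\Delta(P',P)\ge0$ once $P$ is close enough to $P^*$. Thus $W\succeq_PV'$ for all $P$ near $P^*$.

As $P\to P^*$, we have $PV'\to Q$. Mixing $V'$ with a vanishing proportion of a suitable constant channel makes the output exactly $Q$, and is a degradation. Hence $\limsup\Phi(P,Q)\le D(V'\|W|P^*)$. Let $\eta\to0$.

Now take a sequence of codes as in the definition of $E_{\rm fa}$. Apply Lemma 2 with $\mu$ uniform on the ordinary codewords, $\mathcal D=\{\hat M=1\}$, and $Q_i$ the row of the $i$th letter of the special codeword. Fano's inequality gives $I(\mu,W^n)\ge nC-o(n)$. Thus
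$$\frac1n\sum_i\mathbb E[C-I(\pi_i,W)]\to0.$$
Since $P^*$ is unique, $\pi_i\to P^*$ in probability for a uniformly chosen $i$. Boundedness and upper semicontinuity of $\Phi$ now give $E_{\rm fa}\le\max_x\Phi(P^*,W_x)$.

For strictness, fix $x$ and let $V^0$ be the constant channel with rows $W_x$. The Lagrange conditions give
$$V^x(y|x')=W(y|x')A(x')B(y)$$
with positive $A$ and $B$. Since $C>0$, this channel is not constant. Hence $D(V^x\|W|P^*)<D(V^0\|W|P^*)$.

The mixture $\tilde V=(1-\epsilon)V^0+\epsilon V^x$ satisfies $D(P'\tilde V\|W_x)=O(\epsilon^2\|P'-P^*\|^2)$. By (10), it is admissible for small $\epsilon>0$. Convexity gives $\Phi(P^*,W_x)<D(V^0\|W|P^*)\le E^{\rm u}_{\rm fa}$. ∎

### B. Proof of Theorem 5(b)

If every $V^x$ is admissible, the bound in (a) equals $E^{\rm l}_{\rm fa}$.

Suppose instead that $V^x$ is inadmissible for a maximizing $x$. Apply Lemma 3 with $P=P^*$ and $Q=W_x$, and use that code for the ordinary messages. Repeat $x$ for the special message, and decode it on $\mathcal T_\eta\setminus\mathcal S_n$. The size bound on $\mathcal S_n$ implies that this set has $Q^n$-probability tending to one. The false-alarm exponent is at least $E^{\rm l}_{\rm fa}+\gamma$. ∎

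### C. Proof of Theorem 5(c)

By symmetry, it suffices to consider $x=1$. The product form above shows that the conditional means of $V^1$ are $\rho\pm\beta=\tanh(\vartheta\pm J)$ for some $\vartheta$. The addition formula gives
$$\rho\beta^2-(1+\rho^2)\beta+\rho(1-\rho^2)=0.$$
This polynomial is negative at both $1-\rho$ and $\rho(1-\rho^2)$. Since $0<\beta<1-\rho$, the number $\beta$ is the smaller root, and $\beta<\rho(1-\rho^2)$.

By (4), we must show that $\Delta(z)=g(\rho z)-d(\rho+\beta z\|\rho)\ge0$ on $[-1,1]$. We have $\Delta(0)=\Delta'(0)=0$. Using the quadratic equation,
$$\Delta''(z)=\frac{2\rho^3\beta\,(z^*-z)}{(1-\rho^2z^2)(1-(\rho+\beta z)^2)},\qquad z^*=\frac{(1+\rho^2)(\rho-\beta)}{2\rho^3}>\frac{1+\rho^2}2.$$
If $z^*\ge1$, we are done. Otherwise $\Delta$ is convex up to $z^*$ and concave afterwards, so it suffices to check $z=1$.

The function $\omega(z)=(1-z)/(1-(\rho+\beta z)^2)$ decreases on $[0,1]$, because $\beta<1-\rho$. Therefore
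$$\frac{\Delta(1)}{2\rho^3\beta}=\int_0^1\omega(z)\frac{z^*-z}{1-\rho^2z^2}\,dz\ge\omega(z^*)\int_0^1\frac{(1+\rho^2)/2-z}{1-\rho^2z^2}\,dz.$$
The last integral equals
$$\sum_{k\ge1}\rho^{2k}\Big(\frac1{4k+2}+\frac1{4k-2}-\frac1{2k+2}\Big)>0.$$
Part (b) completes the proof. ∎

## Appendix: Two Estimates for the BSC

We keep the notation of Section VI-E.

**Lemma 5.** There is $\lambda_0\in(0,J/2]$ such that $G(s)-g(a)$ is negative on $(0,\lambda_0)$, zero at $\lambda_0$, and positive on $(\lambda_0,J]$. In particular, $s_0\le\sigma/2$.

**Proof.** The difference vanishes at $\lambda=0$. Using $1+s=2\sinh(J+\lambda)\cosh(J-\lambda)/\sinh2J$, we find that the ratio of $dG(s)/d\lambda$ to $dg(a)/d\lambda$ is a positive constant times
$$\frac{\cosh2\lambda}{1-\rho^2s^2}\cdot\frac{\sinh(2J+2\lambda)}{J+\lambda}\cdot(\cosh2J+\cosh2\lambda).$$
The ratio is strictly increasing, and equals $\rho/J<1$ at zero. It remains to show that $G(s)\ge g(a)$ at $\lambda=J/2$.

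At that point,
$$s=\frac\sigma2,\qquad a-\rho=\frac{\rho\sigma^2}{(1+\sigma)(2-\sigma)}.$$
Convexity of $g'=\operatorname{artanh}$ gives $g(a)-g(\rho)\le\frac54J(a-\rho)$. Comparing power series gives $3J\cosh J\le\sinh J+\sinh2J$, that is, $J\le\rho(2+\sigma)/(3\sigma)$. Also,
$$G(s)-G(0)\ge\rho^2(s+s^2/2)=\rho^2\sigma(4+\sigma)/8.$$
It thus suffices that $10(2+\sigma)\le3(4+\sigma)(1+\sigma)(2-\sigma)$. The difference between the two sides is $(1-\sigma)(4+12\sigma+3\sigma^2)\ge0$. ∎

**Lemma 6.** For $0\le s\le s_0$,
$$\Phi(s)\le F(s_0)-K(s_0)\big(\delta(s_0)-\delta(s)\big).$$

**Proof.** A subscript 0 denotes a value at $\lambda_0$. Put $\bar u=\tanh(J/2)=\rho/(1+\sigma)$. Throughout, $u\le u_0\le\bar u$, so
$$s\le\sigma/2,\qquad\rho s\le\tfrac14,\qquad\cosh2\lambda\le1/\sigma.$$
We shall use $\rho\,ds/du=\sigma^2(1+u^2)/(1-u^2)^2$.

*Step 1: the available slack.* Let $\Sigma=F(s_0)-F(s)-K(s_0)(\delta(s_0)-\delta(s))$. We must show that $\Phi(s)-F(s)\le\Sigma$.

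For $r\le s_0$ we have $K(s_0)\delta'(r)\le rF'(s_0)/s_0$. By (9), for $v\le u_0$,
$$f(v)-f(u_0)\ge(1-\rho^2/3)(u_0^2-v^2).$$
Changing variables gives
$$\Sigma\ge\sigma^2\int_u^{u_0}\frac{v(1+v^2)}{(1-v^2)^3}\big(f(v)-f(u_0)\big)\,dv\ge\frac{4+2\sigma^2}3\,\Lambda, \tag{11}$$
where
$$\Lambda=\frac{\sigma^2(1+u^2)(u_0^2-u^2)^2}{8(1-u^2)^3}.$$
Since $\Phi(0)=F(0)=0$, this settles $s=0$. Assume now that $s>0$.

*Step 2: a derivative bound.* Define $\Omega(u)=(a^2-\rho^2)/(G(s)-G(0))$. We have $a-\rho=\alpha s$ with $\alpha=\rho(1-u^2)/(1+\rho u)\le\rho$. Let $m(s)$ be the average of $(1-\rho^2r^2)^{-1}$ over $r\in[0,s]$, with weight $1+r$. Then
$$\Omega=\frac2{\rho^2}\cdot\alpha\cdot\frac{a+\rho}{2+s}\cdot\frac1{m(s)}.$$
We bound the three variable factors in turn. First,
$$-\frac{d\ln\alpha}{du}=\frac{2u}{1-u^2}+\frac\rho{1+\rho u}\le\frac{1+u}{1-u^2}.$$
Second, $a+\rho\le\rho(2+s)$ and $da/du\ge\sigma^2/(1+u)^2$, so
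$$\frac d{du}\ln\frac{2+s}{a+\rho}\le\frac{\rho\,ds/du-da/du}{\rho(2+s)}\le\frac{2s}{(2+s)(1-u^2)}\le\frac s{1-u^2}.$$
Third, $m(s)\ge1+\rho^2s^2/3$, and hence
$$m'(s)=\frac{1+s}{s(1+s/2)}\Big(\frac1{1-\rho^2s^2}-m(s)\Big)\le\frac65\Big(\frac{16}{15}-\frac13\Big)\rho^2s\le\rho^2s.$$
Consequently,
$$\frac{d\ln m}{du}\le\frac{\rho s\sigma^2\cosh2\lambda}{1-u^2}\le\frac{s}{2(1-u^2)}.$$

The ratio $s/u$ increases, so $s\le\sigma u/(2\bar u)$. Also $\bar u\le(1-\sigma^2/2)/(1+\sigma)\le1-\frac34\sigma$. Adding the three bounds yields
$$-\frac{d\ln\Omega}{du}\le\frac{1+u+\frac32s}{1-u^2}\le\frac{1+u/\bar u}{1-u^2}.$$

Fix $u$, and put $k=\frac12(1/u+1/\bar u)\ge1$. For $v\ge u$ we have $1+v/\bar u\le2kv$. Integration and Bernoulli's inequality give
$$\frac{\Omega(u_0)}{\Omega(u)}\ge\theta:=\Big(\frac{1-u_0^2}{1-u^2}\Big)^k,\qquad0\le1-\theta\le k\,\frac{u_0^2-u^2}{1-u^2}. \tag{12}$$

*Step 3: an admissible channel.* Put $\tilde a=\rho+\theta(a-\rho)$ and $\tau=(G(s)-G(0))/(G(s_0)-G(0))\in[0,1]$. By (12),
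$$\tilde a^2-\rho^2\le\theta(a^2-\rho^2)\le\tau(a_0^2-\rho^2).$$
The function $g(\sqrt{\cdot})$ is increasing and convex, and $g(a_0)=G(s_0)$. Therefore
$$g(\tilde a)\le(1-\tau)G(0)+\tau G(s_0)=G(s).$$
By Lemma 4, the channel $\tilde V$ with conditional means $-\tilde a$ and $\tilde b=\tilde a(1-s)/(1+s)$ is admissible.

*Step 4: its cost.* For $0\le x\le x'<1$ we have $d(x\|x')\le(x'-x)^2/(2(1-x'^2))$. Hence (7) gives
$$\Phi(s)-F(s)\le\frac{(1-s)^2(a-\tilde a)^2}4\Big[\frac1{(1-s)(1-a^2)}+\frac1{(1+s)(1-b^2)}\Big].$$
Put $t=u/\rho$, and use the identities
$$1\mp s=\frac{(1\mp t)(1\pm\rho u)}{1-u^2},\qquad1-\tanh^2(J\pm\lambda)=\frac{\sigma^2(1-u^2)}{(1\pm\rho u)^2}.$$
The bracket equals $2(1+u^2)/(\sigma^2(1-t^2))$, and $(1-s)(a-\rho)=(1-t)u\sigma^2/(1-u^2)$. By (12),
$$\Phi(s)-F(s)\le\Lambda\,\frac{(1+u/\bar u)^2(1-t)}{(1+t)(1-u^2)}\le\Lambda\Big(\frac{1+(1+\sigma)t}{1+t}\Big)^2\le\frac{4(1+\sigma)^2}{(2+\sigma)^2}\,\Lambda.$$
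The last two steps use $u\le t\le1/(1+\sigma)$.

Finally, $4(1+\sigma)^2/(2+\sigma)^2\le(4+2\sigma^2)/3$ is equivalent to $2-4\sigma(1-\sigma^2)+\sigma^4\ge0$. This holds because $4\sigma(1-\sigma^2)\le8/(3\sqrt3)<2$. Comparison with (11) proves the lemma. ∎
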